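\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\tilde c}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf Pushed and pulled invasion with chemorepulsion\\[2pt] in several space dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study invasion in the logistic Keller--Segel model with chemorepulsion on $\R^N$, $N\geq2$. For every strength and range of the repulsion, we show that planar pushed and pulled fronts are marginally stable, also against transverse perturbations, and that every nonzero population spreads at least at their speed. Compactly supported populations spread at exactly this speed when they are radial. Without any symmetry, the same holds for bounded sensitivities outside a compact set of parameters. In particular, the pushed-to-pulled transition found by Avery, Holzer, and Scheel on the line governs spreading in all higher dimensions. The proofs use entropies built from the front and its adjoint.
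\end{abstract}

\section{Introduction}

We consider a logistically growing population $u$ which is repelled by its own chemical signal $v$,
\begin{equation}\label{e:KS}
u_t=\Delta u+\chi\nabla\cdot(u\nabla v)+u(1-u),\qquad 0=\sigma\Delta v+u-v,\qquad x\in\R^N .
\end{equation}
Here $\chi>0$ is the sensitivity, $\ell=\sqrt\sigma>0$ is the range of the signal, and $v=G*u$, with $G$ the kernel of $(1-\sigma\Delta)^{-1}$. Initial data $u_0$ are uniformly continuous with values in $[0,1]$. For $\chi=0$, localized populations spread with speed $2$ in every dimension \cite{AW}. Repulsion can make planar fronts faster. We ask whether planar fronts still determine the speed when the interface is free to bend.

\paragraph{Front selection in one and several dimensions.}
On the line, spreading speeds are at least $2$ \cite{HH}, and strong repulsion raises the minimal wave speed \cite{H,GHT}. Shen \cite{Shen} constructs monotone waves and proves their stability at sufficiently large speeds. Ibrahim and Yue \cite{IY} prove nonlinear stability at speed $2$ for weak chemotaxis of limited range.

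The closest work is that of Avery, Holzer, and Scheel \cite{AHS}, in the parameters $d_1=1/\chi$ and $\delta^2=\sigma/\chi$. For $d_1$ in a compact subset of $(0,\infty)$ and $\delta$ small, they find fronts that are pulled for $d_1>d_1^*(\delta)$ and pushed for $d_1<d_1^*(\delta)$, where $d_1^*(\delta)=\frac12+\mathrm O(\delta^2)$. They prove marginal spectral stability on the line. Selection by localized data, expected in view of \cite{AS}, is left open there.

These results are one-dimensional. On $\R^N$, bounds on spreading speeds are available for attraction \cite{SS}. Since \eqref{e:KS} has no pointwise comparison principle, planar fronts cannot be used directly as barriers. They might also be unstable to corrugation, as happens in other systems \cite{KPV}.

\paragraph{Main results.}
A \emph{front} is a solution $u=U(x_1-ct)$ with $U$ nonincreasing and
\begin{equation}\label{e:tw}
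U''+cU'+\chi(UV')'+U(1-U)=0,\qquad V=G*U,\qquad U(-\infty)=1,\quad U(\infty)=0 .
\end{equation}
It is \emph{pulled} if $c=2$, \emph{pushed} if $c>2$ and $U=\mathrm O(e^{-cx/2})$, and \emph{critical} in either case.

\begin{lemma}\label{l:exist}
For all $\chi,\sigma>0$ there is a critical front with $c\leq c_0:=\frac{\chi}{2\ell}+2\sqrt{1+\chi/\sigma}$.
\end{lemma}

Write $x=(x_1,x')$, and let $L$ be the linearization of \eqref{e:KS} at a critical front in the comoving frame. For $k\in\R^{N-1}$, define $L_k$ by $L(e^{ik\cdot x'}w(x_1))=e^{ik\cdot x'}L_kw$. We let $L_k$ act on $X=L^2(\R,(1+e^{cx})dx)$.

\begin{theorem}\label{t:main}
Let $\chi,\sigma>0$ and $N\geq2$ be arbitrary. All critical fronts have the same speed $c_*$, which is the minimal speed of fronts, and the following hold.
\begin{itemize}
\item[(a)] \emph{Marginal stability.} There is $C$ such that $\|e^{tL_k}\|_{X\to X}\leq Ce^{-|k|^2t}$ for all $k$ and all $t\geq0$, and $0$ lies in the spectrum of $L_0$. For a pulled front, $L_0$ has no eigenvalue with $\Re\lambda\geq0$. For a pushed front, the only such eigenvalue is $0$, and it is simple.
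\item[(b)] \emph{Lower bound.} If $u_0\not\equiv0$, then $\inf_{|x|\leq ct}u(x,t)\to1$ as $t\to\infty$, for all $0\leq c<c_*$.
\item[(c)] \emph{Upper bound.} If $u_0$ has compact support, then $\sup_{|x|\geq ct}u(x,t)\to0$ for all $c>c_*$, in each of the following cases:
\begin{itemize}
\item[(i)] $\chi\leq\chi_0$ and $\min\{\chi,\sigma,1/\sigma\}\leq\eps_0$, where $\chi_0$ is arbitrary and $\eps_0=\eps_0(\chi_0,N)>0$;
\item[(ii)] $2\chi+\sigma\leq4$, in which case $c_*=2$;
\item[(iii)] $u_0$ is radial, with no restriction on $\chi$ and $\sigma$.
\end{itemize}
\end{itemize}
\end{theorem}

Case (i) contains the regime of \cite{AHS}.

\begin{corollary}\label{c:AHS}
Let $N\geq2$, $d_1+1/d_1\leq C$, and $0<\delta<\bar\delta(C,N)$. Every solution with nonzero, compactly supported initial datum spreads in all directions with the speed of the front in \cite[Theorem 1.2]{AHS}. This is the linear speed if and only if $d_1\geq d_1^*(\delta)$.
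\end{corollary}

\begin{rmk}
We expect (c) to hold for all parameters, but we do not prove this for nonradial data. Within each strip $\chi\leq\chi_0$, the remaining parameters lie in a compact subset of $(0,\infty)^2$. For those we obtain only (b) and the explicit upper bound of Proposition \ref{p:explicit}.
\end{rmk}

\paragraph{Overview.}
The proofs rest on a positive, \emph{increasing} solution $\varphi$ of the adjoint equation. The nonlocal part of $L$ has a sign-changing kernel, but it becomes positive when symmetrized with the weight $\varphi$. This gives (a), by an identity of the type used for general relative entropies \cite{MMP}.

For the nonlinear problem we use the entropies
\[
\int_{\R^N} e^{\mu(x_1-ct)}\beta(u)\,dx,\qquad \beta'(U(y))=e^{-\mu y}\varphi(y).
\]
Their production vanishes to second order on all translates of the front, and we rewrite it as a defect from this family. That step is a calibration by a field of extremals, developed for nonlocal functionals in \cite{CEF}. For $\mu=0$ the function $\beta$ is concave and we obtain (b), in the spirit of the principle of Benguria and Depassier \cite{BD}. For large $\mu$ it is convex and we obtain (c)(i). Exponentially weighted functionals are used in a related way for gradient flows in \cite{MN}.

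\paragraph{Outline.}
Section \ref{s:prelim} collects properties of $U$ and $\varphi$, and Section \ref{s:stab} proves stability. We derive the entropy identity in Section \ref{s:entropy} and the spreading results in Section \ref{s:spread}. The appendices contain the construction of $U$ and $\varphi$, and estimates uniform in $\sigma$.

\section{Preliminaries: critical fronts and the adjoint equation}\label{s:prelim}

\subsection{The kernel and the Cauchy problem}
The kernel $G$ is positive, radially decreasing, and has mass one. On functions of $x_1$ it acts as convolution with $e^{-|x_1|/\ell}/(2\ell)$. Set $g=-\partial_1G$. Then $g(\zeta)$ has the sign of $\zeta_1$, and $\partial_1v(x)=\int g(\zeta)u(x+\zeta)\,d\zeta$. The Fourier transform in $\zeta'$ and the asymptotics of Bessel functions give, for $\zeta_1>0$ and $j\geq2$,
\begin{equation}\label{e:kernel}
\int g\,d\zeta'=\frac{e^{-\zeta_1/\ell}}{2\sigma},\qquad
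\int g\,\zeta_j^2\,d\zeta'=\frac{\zeta_1e^{-\zeta_1/\ell}}{2\ell},\qquad
g\leq C_N\Big(\frac1\ell+\frac1{|\zeta|}\Big)G .
\end{equation}
Using $\sigma\Delta v=v-u$, we find
\[
\big(\partial_t-\Delta-\chi\nabla v\cdot\nabla+(1+\tfrac\chi\sigma)u\big)(1-u)=\tfrac\chi\sigma\,u\,G*(1-u).
\]
Hence solutions are global and satisfy $0\leq u\leq1$, and the strong maximum principle applies to $u$ and to $1-u$. By parabolic regularity, all derivatives are bounded for $t\geq1$. If $u_0$ has compact support, then $u$, $\nabla u$, and $u_t$ have Gaussian decay and $\sup_xu<1$, locally uniformly in $t>0$.

\subsection{Refined properties of critical fronts}
From now on $(c,U)$ is a critical front, and
\[
p=-U',\qquad \tc=c+\chi V',\qquad S=p+\chi U|V'|,\qquad \eta_\pm=\tfrac12\big(c\pm\sqrt{c^2-4}\big).
\]
Equation \eqref{e:tw} and its derivative $L_0p=0$ read
\begin{gather}
S'=-cp+U(1-U),\label{e:S}\\
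p''+\tc p'+\big(1-2U+\tfrac\chi\sigma(2V-3U)\big)p+\tfrac\chi\sigma\,U\,G*p=0.\label{e:p}
\end{gather}
The next two results are proved in Appendix \ref{a:fronts}. The symbol $\asymp$ denotes two-sided bounds with positive constants.

\begin{lemma}[Front asymptotics]\label{l:front}
We have $0<p\leq S<cU$, and hence $0<\tc\leq c$. As $x\to\infty$, $p\asymp U\asymp x^je^{-\eta_+x}$, where $j=0$ if $c>2$ and $j\in\{0,1\}$ if $c=2$.
\end{lemma}

\begin{proposition}[An increasing adjoint solution]\label{p:adj}
There is a solution of
\begin{equation}\label{e:adj}
L_0^*\varphi:=\varphi''-\tc\varphi'+\chi\big(G*(U\varphi')\big)'+(1-2U)\varphi=0
\end{equation}
with $\varphi>0$, $\varphi'>0$, and
\begin{equation}\label{e:first}
p\varphi'\leq U(1-U)\varphi .
\end{equation}
The ratio $\varphi/p$ is bounded for $x\leq0$, and $\varphi/p\asymp e^{cx}$ for $x\geq0$.
\end{proposition}

We put $\rho=\varphi p$. It follows that
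\begin{equation}\label{e:q}
\rho+U\varphi+p\varphi'\leq Cq,\qquad
q(x)=\begin{cases}1+x_+^2,&c=2,\\ e^{-(\eta_+-\eta_-)x_+},&c>2.\end{cases}
\end{equation}

\section{Marginal stability --- proof of Theorem \ref{t:main}(a)}\label{s:stab}

The linearization is
\[
Lw=\Delta w+\partial_1(\tc w)+\big(1-2U-\tfrac\chi\sigma U\big)w+\int J(x_1,\zeta)w(x+\zeta)\,d\zeta,
\]
where $J(x_1,\zeta)=\frac\chi\sigma U(x_1)G(\zeta)-\chi p(x_1)g(\zeta)$. The nonlocal part of $L_kw$ is bounded pointwise by $CU\,G*|w|$. Since $(1+e^{cx/2})U\leq C(1+x_+)$, its norm in $X$ is at most $C\|(1+x_+)w\|_{L^2}$. Thus $L_k$ generates an analytic semigroup on $X$, with core $C_c^\infty$.

\begin{lemma}[Dissipation]\label{l:diss}
For $w=p\xi$ in the domain of $L_k$,
\[
\Re\int\frac\varphi p\,\bar w\,L_kw\,dx\leq-\int\rho\,\big(|\xi'|^2+|k|^2|\xi|^2\big)dx .
\]
\end{lemma}
\begin{proof}
By density we may take $\xi\in C_c^\infty$. With $\Xi=e^{ik\cdot x'}\xi(x_1)$, the product rule and $Lp=0$ give
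\[
2\Re\big(\bar\Xi\,L(p\Xi)\big)=L_0(p|\xi|^2)-2p|\nabla\Xi|^2-\int J(x_1,\zeta)\,p(x_1+\zeta_1)\,|\Xi(x+\zeta)-\Xi(x)|^2d\zeta .
\]
No term depends on $x'$. Multiply by $\varphi$ and integrate in $x_1$. The first term on the right drops out by \eqref{e:adj}. In the last integral, the part containing $G$ is nonnegative. In the part containing $g$, we symmetrize under $(x_1,\zeta)\mapsto(x_1+\zeta_1,-\zeta)$. Its kernel becomes
\[
\tfrac\chi2\,p(x_1)\,p(x_1+\zeta_1)\,g(\zeta)\big(\varphi(x_1+\zeta_1)-\varphi(x_1)\big),
\]
which is nonnegative because $\varphi$ increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $E(w)=\int(\varphi/p)|w|^2$. By Proposition \ref{p:adj}, $\|w\|_X^2\asymp\|w\|_{L^2}^2+E(w)$. Lemma \ref{l:diss} gives $E(e^{tL_k}w)\leq e^{-2|k|^2t}E(w)$.

The operator $w\mapsto G*w-w$ is nonpositive and of norm at most one on each transverse mode. Writing $U=1-(1-U)$ in $L$, we therefore get, uniformly in $k$,
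\begin{align*}
\Re\langle L_kw,w\rangle_{L^2}&\leq-(|k|^2+1)\|w\|_{L^2}^2+C\|w\|_{L^2}\,\big\|(1-U+p+|V''|)w\big\|_{L^2}\\
&\leq-(|k|^2+\tfrac12)\|w\|_{L^2}^2+CE(w).
\end{align*}
Here we used that $1-U+p+|V''|$ vanishes at $-\infty$, and that $\varphi/p$ is bounded away from zero on right half-lines. Gronwall's inequality yields the semigroup bound.

If $L_0w=\lambda w$ with $\Re\lambda\geq0$, Lemma \ref{l:diss} shows that $w$ is a multiple of $p$. By Lemma \ref{l:front}, $p\in X$ exactly when $c>2$. In that case $\varphi\in X^*$ and $\int\varphi p>0$, which excludes a Jordan block. If $c=2$, take $w_n=e^{-x}\phi(x/n)$ with $0\neq\phi\in C_c^\infty(1,2)$. Then $\|w_n\|_X\to\infty$ and $\|L_0w_n\|_X\to0$, so $0$ lies in the spectrum.
\end{proof}

\section{Entropies built from the front}\label{s:entropy}

Let $\mu>0$. If $c>2$, we also allow $\mu=0$. Set
\[
\omega=\mu\varphi-\varphi',\qquad b(y)=\int_y^\infty e^{-\mu(z-y)}\rho(z)\,dz ,
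\]
and define functions of $s=U(y)\in(0,1)$ by
\[
\beta(s)=e^{-\mu y}b(y),\qquad \hat p(s)=p(y),\qquad T_\zeta s=U(y+\zeta_1).
\]
Then $\beta'(s)=e^{-\mu y}\varphi(y)$ and $\beta''(s)\hat p(s)=e^{-\mu y}\omega(y)$. Further, let
\begin{gather*}
\Gamma(s)=\int_0^s\beta''\hat p,\qquad
K(s,\zeta)=\tfrac\chi\sigma\big(s\beta'(s)-\beta(s)\big)G(\zeta)-\chi\mu\beta(s)g(\zeta),\\
A(r,\zeta)=\int_0^rK(T_{-\zeta}r',\zeta)\,dr',\qquad
D(s,r,\zeta)=\int_{T_\zeta s}^r\big[K(T_{-\zeta}r',\zeta)-K(s,\zeta)\big]dr' .
\end{gather*}
With $H=(1+|\zeta|^2)(G+|g|)\in L^1$, the bound \eqref{e:q} implies
\begin{equation}\label{e:bounds}
\begin{gathered}
\beta+s\beta'+|\beta''|\hat p^2+|\Gamma|\leq Ce^{-\mu y}q(y),\qquad
|K(s,\zeta)|+|A(T_\zeta s,\zeta)|\leq CH(\zeta)e^{-\mu y}q(y),\\
e^{-\mu\zeta_1}|A(s,\zeta)|\leq CH(\zeta)\int_y^\infty e^{-\mu z}(1+z_+^2)p(z)\,dz .
\end{gathered}
\end{equation}

\begin{proposition}[Entropy identity]\label{p:id}
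Let $0<u<1$ solve \eqref{e:KS}. If $\mu>0$, assume that $u_0$ has compact support. Then for $t>0$,
\begin{equation}\label{e:id}
\begin{split}
\partial_t\beta(u)={}&(\Delta+c\mu-\mu^2)\beta(u)+(\nabla+\mu e_1)\cdot\big(\chi\beta(u)\nabla v+2\Gamma(u)e_1\big)\\
&+\int\big[A(u(x+\zeta),\zeta)-e^{-\mu\zeta_1}A(u(x),\zeta)\big]d\zeta-\mathcal E,
\end{split}
\end{equation}
where the defect
\[
\mathcal E=\beta''(u)\,|\nabla u+\hat p(u)e_1|^2+\int D\big(u(x),u(x+\zeta),\zeta\big)\,d\zeta
\]
vanishes on all translates of the front.
\end{proposition}
\begin{proof}
By the chain rule and $\sigma\Delta v=v-u$,
\begin{align*}
\partial_t\beta(u)={}&\Delta\beta(u)+\chi(\nabla+\mu e_1)\cdot(\beta(u)\nabla v)-\beta''(u)|\nabla u|^2+\beta'(u)u(1-u)\\
&+\int K(u(x),\zeta)\big(u(x+\zeta)-u(x)\big)d\zeta .
\end{align*}
We insert
\begin{align*}
-\beta''|\nabla u|^2&=-\beta''|\nabla u+\hat pe_1|^2+2\partial_1\Gamma(u)+\beta''\hat p^2,\\
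K(s,\zeta)(r-s)&=K(s,\zeta)(T_\zeta s-s)+A(r,\zeta)-A(T_\zeta s,\zeta)-D(s,r,\zeta).
\end{align*}
This gives \eqref{e:id} with an additional term $\mathcal R(u)$, where $\mathcal R=\mathcal R_1+\mathcal R_2$ and
\begin{align*}
\mathcal R_1(s)&=(\mu^2-c\mu)\beta+\beta''\hat p^2-2\mu\Gamma+s(1-s)\beta',\\
\mathcal R_2(s)&=\int\big[K(s,\zeta)(T_\zeta s-s)+e^{-\mu\zeta_1}A(s,\zeta)-A(T_\zeta s,\zeta)\big]d\zeta .
\end{align*}
By \eqref{e:bounds}, all integrals converge and $\mathcal R(0^+)=0$. It remains to show that $\mathcal R'=0$. At $s=U(y)$ we have $d/ds=-p^{-1}d/dy$, and so
\[
e^{\mu y}\mathcal R_1'=\varphi''-c\varphi'+(1-2U)\varphi+\frac\omega p\big(U''+cU'+U(1-U)\big).
\]
The $s$-derivative of the integrand of $\mathcal R_2$ is
\[
\partial_sK(s,\zeta)(T_\zeta s-s)-K(s,\zeta)+e^{-\mu\zeta_1}K(T_{-\zeta}s,\zeta).
\]
Since $e^{\mu y}(s\beta'-\beta)=U\varphi-b$ and $b'=\mu b-\rho$, we find
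\begin{align*}
e^{\mu y}\mathcal R_2'&=\chi\frac{U\omega}pV''-\chi\mu\varphi V'+\chi\big(G*(U\varphi-b)\big)''+\chi\mu(G*b)'\\
&=\chi\frac\omega p(UV')'-\chi V'\varphi'+\chi\big(G*(U\varphi')\big)' .
\end{align*}
Thus $e^{\mu y}\mathcal R'$ equals $L_0^*\varphi$ plus $\omega/p$ times the left side of \eqref{e:tw}. Both vanish.
\end{proof}

\section{Selection of the critical speed}\label{s:spread}

\subsection{The lower bound}
We first show that solutions spread at least at the linear speed; see \cite{HH} for the line.

\begin{lemma}\label{l:linear}
\begin{itemize}
\item[(i)] For each $\gamma>0$ there is $s_0>0$ such that $|\nabla v|\leq\gamma$ wherever $t\geq1$ and $\min\{u,1-u\}\leq s_0$.
\item[(ii)] For $0\leq c'<2$ and $\eps>0$ there is $T$ with the following property. If $t_0\geq1$ and $u(x_0,t_0)\geq\eps$, then $u(x,t)\geq1-\eps$ for $t\geq t_0+T$ and $|x-x_0|\leq c'(t-t_0)$.
\end{itemize}
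\end{lemma}
\begin{proof}
A limit of space-time translates of solutions which takes the value $0$ or $1$ is constant at that time, by the strong maximum principle. This proves (i). It also shows that in (ii) we have $u(\cdot,t_0)\geq s_1(\eps,R)>0$ on $B_R(x_0)$.

Fix $c''\in(c',2)$, and let $(\lambda_R,\phi_R)$ be the principal Dirichlet eigenpair of $-\Delta$ on $B_R$. Choose $R$ and $\gamma$ with $c''^2/4+2\lambda_R+3\gamma<1$. For $\mathbf c\in\R^N$ with $|\mathbf c|\leq c''$, the function $\phi=e^{-\mathbf c\cdot x/2}\phi_R^2$ satisfies
\[
\Delta\phi+\mathbf c\cdot\nabla\phi-\gamma|\nabla\phi|+(1-\gamma)\phi\geq(1-c''^2/4-2\lambda_R-3\gamma)\phi>0\quad\text{in }B_R .
\]
By (i), $u_t\geq\Delta u-\gamma|\nabla u|+(1-\gamma)u$ wherever $u$ is small. So a small multiple of $\phi(x-x_0-\mathbf c(t-t_0))$ never touches $u$ from below. Hence $u\geq s_2>0$ in the cone $|x-x_0|\leq c''(t-t_0)$, with $s_2$ independent of $(x_0,t_0)$.

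If (ii) failed, a limit of translates would be an entire solution with infimum in $(0,1)$. After a further limit the infimum is attained. At that point $0\geq\frac\chi\sigma u(v-u)+u(1-u)>0$, a contradiction.
\end{proof}

\begin{proposition}[Lower bound]\label{p:lower}
If $u_0\not\equiv0$ and $0\leq c'<c$, then $\inf_{|x|\leq c't}u\to1$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:linear} we may assume $c>2$. We may also assume $0<u<1$. Take $\mu=0$. Then $\beta''<0$ and $\partial_sK<0$, so that $D\leq0$ and $\mathcal E\leq0$. The functions $\beta$, $\Gamma$, and $A(\cdot,\zeta)$ are continuous on $[0,1]$ and vanish at $0$, and $|A|\leq CG$.

Let $u^\eps(x,t)=u(x/\eps,t/\eps)$, and let $\theta$ be any weak-$*$ limit as $\eps\to0$. Testing \eqref{e:KS} with $\phi(\eps x,\eps t)$, where $\phi\in C_c^\infty(\R^N\times(0,\infty))$, shows that $u^\eps(1-u^\eps)\to0$ in $L^1_{\rm loc}$. Therefore $f(u^\eps)\rightharpoonup f(1)\theta$ for every continuous $f$ with $f(0)=0$. By Lemma \ref{l:linear}(i), also $(\nabla v)(x/\eps,t/\eps)\to0$ in $L^1_{\rm loc}$.

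Now test \eqref{e:id} with $\eps^N\phi(\eps x,\eps t)$, $\phi\geq0$, and move all derivatives and differences onto $\phi$. Since $A$ is even in $\zeta'$, the limit is
\[
\beta(1)\theta_t+\gamma_0\,\partial_1\theta\geq0,\qquad \gamma_0=-2\Gamma(1)-\int\zeta_1A(1,\zeta)\,d\zeta .
\]
For the solution $U(x_1-ct)$ we have equality here, and $\theta=\mathbf 1_{\{x_1<ct\}}$. This identifies $\gamma_0=c\beta(1)$. By rotation invariance, we conclude that in the sense of distributions
\[
\theta_t+c\,e\cdot\nabla\theta\geq0\qquad\text{for every unit vector }e .
\]
Lemma \ref{l:linear} gives $\theta=1$ for $|x|<2t$. Each point with $|x|<ct$ is reached from this open cone in some direction $(ce,1)$. So $\theta=1$ almost everywhere in $\{|x|<ct\}$, and $u^\eps\to1$ in $L^1_{\rm loc}$ there.

Finally, let $t_n\to\infty$ and $|x_n|\leq c't_n$. Taking $\eps=1/t_n$, we find points $(y_n,s_n)$ with $s_n\geq1$, $u(y_n,s_n)\geq\frac12$, and $|x_n-y_n|\leq t_n-s_n\to\infty$. Lemma \ref{l:linear}(ii) yields $u(x_n,t_n)\to1$.
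\end{proof}

\subsection{Two upper bounds for all parameters}
In the remaining propositions $u_0\not\equiv0$ has compact support. Since $\nabla u$ is bounded for $t\geq1$, smallness of $u$ in $L^1$ on a unit ball implies pointwise smallness.

\begin{proposition}[An explicit bound]\label{p:explicit}
Let $\nu=\min\{1,2/\sqrt{2\chi+\sigma}\}$ and $\bar c=\nu+1/\nu$. Then $\sup_{|x|\geq c't}u\to0$ for all $c'>\bar c$.
\end{proposition}
\begin{proof}
Put $f=e^{\nu x_1/2}u$. After symmetrizing in $\zeta$,
\[
\Big(\frac d{dt}-1-\nu^2\Big)\int e^{\nu x_1}u=-\int f^2+\chi\nu\iint g(\zeta)\sinh(\nu\zeta_1/2)f(x)f(x+\zeta)\,d\zeta\,dx .
\]
The kernel $\chi\nu g\sinh(\nu\zeta_1/2)$ is nonnegative and has mass $2\chi\nu^2/(4-\sigma\nu^2)\leq1$. Hence the right side is nonpositive. The same applies in every direction.
\end{proof}

For radial solutions we compare cumulated masses, a device familiar from \cite{JL}.

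\begin{proposition}[Radial solutions]\label{p:radial}
If $u_0$ is radial, then $\sup_{|x|\geq c't}u\to0$ for all $c'>c$.
\end{proposition}
\begin{proof}
Let $c<c''<c'$, $R=R_0+c''t$, and $r=|x|$. Put $\bar u=U(r-R)$ and $\bar v=G*\bar u$. For $r>0$, with $U,V,p$ evaluated at $r-R$,
\[
\bar u_t-\Delta\bar u-\chi\nabla\cdot(\bar u\nabla\bar v)-\bar u(1-\bar u)
=p\Big(c''-c+\frac{N-1}r+\chi(\bar v_r-V')\Big)+\frac\chi\sigma U(V-\bar v).
\]
The difference $U(r+\zeta_1-R)-U(|re_1+\zeta|-R)$ is nonnegative. For fixed $\zeta$, it tends to zero as $R\to\infty$, uniformly in $r$. Integrating it against $G$ and $g$ shows that $\bar v\leq V$ and that $\bar v_r-V'\to0$ uniformly. So the right side above is nonnegative if $R_0$ is large. Then $w=u-\bar u$ satisfies
\[
w_t\leq\Delta w+\chi\nabla\cdot(w\nabla v+\bar u\nabla G*w)+(1-2\bar u)w .
\]
Set $M(r,t)=\int_{|x|>r}w$ and $\tilde M(r,t)=\int_{|x|>r}G*w$. Enlarging $R_0$, we have $M(\cdot,0)\leq0$. Integration over $|x|>r$ gives
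\[
M_t\leq\Big[M_{rr}-\frac{N-1}rM_r+\chi v_rM_r+\frac\chi\sigma\bar u(\tilde M-M)\Big]+(1-2\bar u)M+2\int_r^\infty|\bar u_r|M\,dr .
\]
The bracket is the flux through $\partial B_r$, and it is absent at $r=0$.

Next, $\tilde M=\int w\,(G*\mathbf 1_{\{|x|>r\}})$, where the weight is radially nondecreasing with values in $[0,1]$. The layer cake formula gives $\tilde M\leq\sup_rM_+$. Since $M\to0$ as $r\to\infty$, a positive supremum of $e^{-2t}M$ on $[0,\infty)\times[0,T]$ would be attained. At that point $2M\leq M_t\leq M$, which is impossible. Thus $M\leq0$, and $\int_{|x|>c't-1}u\leq\int_{|x|>c't-1}\bar u\to0$.
\end{proof}

Propositions \ref{p:lower} and \ref{p:radial} apply to every critical front, so all of these have the same speed $c=c_*$. By Lemma \ref{l:exist} and Proposition \ref{p:explicit},
\begin{equation}\label{e:cbound}
c_*\leq\min\{c_0,\bar c\}.
\end{equation}

\subsection{The sharp upper bound without symmetry}
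For large $\mu$, the local part of $\mathcal E$ is nonnegative. We will see that the nonlocal part can be negative only where $u$ is steeper than the front, and we absorb that contribution into the local part. For $\zeta_1>0$, let
\[
I_\zeta=\{y\in\R:\ 2\sigma g(\zeta)p(y)>G(\zeta)U(y)\}.
\]
The following estimates are proved in Appendix \ref{a:uniform}.

\begin{lemma}[Uniform estimates]\label{l:uniform}
There is $\Lambda=\Lambda(\chi_0,N)$ such that, for all $\chi\leq\chi_0$ and $\sigma>0$,
\begin{equation}\label{e:u1}
c\leq\Lambda,\qquad \varphi'\leq\Lambda\varphi,\qquad \rho(y)\leq\Lambda e^{\Lambda|y-y'|}\rho(y')\quad\text{for all }y,y' .
\end{equation}
Moreover, there is a function $\kappa\geq0$ with
\begin{gather}
U(y+\zeta_1)\rho(y)\leq\kappa(\zeta_1)\rho(y')\qquad\text{for }\zeta_1>0,\ y\in I_\zeta,\ y\leq y'\leq y+\zeta_1,\label{e:u2}\\
\int_{\zeta_1>0}g(\zeta)\kappa(\zeta_1)|\zeta|^2\,d\zeta\leq\Lambda\min\{\sigma,1/\sigma\}^{1/4}.\label{e:u3}
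\end{gather}
\end{lemma}

\begin{proposition}[Upper bound]\label{p:upper}
Let $\chi\leq\chi_0$ and $\min\{\chi,\sigma,1/\sigma\}\leq\eps_0(\chi_0,N)$. For each $s>0$ there is $C_s$, depending also on the solution, such that $u(x,t)\leq s$ for $t\geq1$ and $|x|\geq ct+C_s$.
\end{proposition}
\begin{proof}
Take $\mu=2\Lambda$. Then $\omega\geq\mu\varphi/2$, so $\beta$ is convex and increasing.

\emph{Step 1: the entropy.} Since $\mu>c$, the right sides in \eqref{e:bounds} are $\mathrm O(s)$, respectively $\mathrm O(sH)$, for $s$ bounded away from $1$. Multiply \eqref{e:id} by $e^{\mu(x_1-ct)}$ and a cutoff, integrate, and remove the cutoff. Monotone convergence applies to the local part of $\mathcal E$, which is therefore integrable. Dominated convergence applies to the other terms. We obtain
\begin{equation}\label{e:F}
\frac d{dt}\int e^{\mu(x_1-ct)}\beta(u)\,dx=-\int e^{\mu(x_1-ct)}\mathcal E\,dx .
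\end{equation}
We claim that $\int e^{\mu x_1}\mathcal E\geq0$. Then the entropy is bounded for $t\geq1$. The same holds uniformly in all directions, which proves the proposition.

\emph{Step 2: the local shift.} Fix $t$, and define $\xi$ and $W$ by
\[
u(x)=U(x_1-\xi(x)),\qquad W(x)=e^{\mu\xi(x)}\rho(x_1-\xi(x)).
\]
Then $\nabla u+\hat p(u)e_1=\hat p(u)\nabla\xi$, and hence
\begin{equation}\label{e:local}
\int e^{\mu x_1}\beta''(u)|\nabla u+\hat p(u)e_1|^2\geq\frac\mu2\int W|\nabla\xi|^2 .
\end{equation}
For $z=x+\zeta$, put $\mathcal D(x,z)=e^{\mu x_1}D(u(x),u(z),\zeta)$. The substitution $r'=U(z_1-h')$ gives
\begin{equation}\label{e:D}
\mathcal D(x,z)=\chi\int_{\xi(x)}^{\xi(z)}\!\!\int_{\xi(x)}^{h'}e^{\mu h}\Big[\frac{G(\zeta)}\sigma U\omega-\mu g(\zeta)\rho\Big](x_1-h)\;p(z_1-h')\,dh\,dh' .
\end{equation}
The two integrals always have the same orientation. Thus $\mathcal D(x,z)\geq0$ if $\zeta_1\leq0$.

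If $\zeta_1>0$ and $\xi(z)\geq\xi(x)$, we add the reversed pair and discard the terms with $G$:
\begin{multline*}
\mathcal D(x,z)+\mathcal D(z,x)\\
\geq\chi\mu g(\zeta)\iint\limits_{\xi(x)<h<h'<\xi(z)}\big[e^{\mu h'}\varphi(z_1-h')-e^{\mu h}\varphi(x_1-h)\big]\,p(x_1-h)\,p(z_1-h')\,dh\,dh' .
\end{multline*}
This is nonnegative, since $e^{\mu h}\varphi(y-h)$ increases in both $h$ and $y$.

\emph{Step 3: steep pairs.} It remains to bound $\mathcal D(x,z)$ from below when $\zeta_1>0$ and $\tau_0:=\xi(x)-\xi(z)>0$. Constants now depend only on $\chi_0$ and $N$. Put $a=x_1-\xi(x)$, $\tau_1=\min\{1,\tau_0\}$, and $h=\xi(x)-\tau$.

The bracket in \eqref{e:D} is nonnegative unless $a+\tau\in I_\zeta$. For fixed $\tau$, the integral of $p(z_1-h')$ over $h'$ is
\[
U(a+\tau+\zeta_1)-U(a+\tau_0+\zeta_1)\leq c\tau_1U(a+\tau+\zeta_1).
\]
Therefore
\[
-\mathcal D(x,z)\leq C\chi g(\zeta)\,\tau_1e^{\mu\xi(x)}\int_0^{\tau_0}e^{-\mu\tau}\,(\mathbf 1_{I_\zeta}\rho)(a+\tau)\,U(a+\tau+\zeta_1)\,d\tau .
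\]
Let $\rho_0$ be the minimum of $\rho$ on $[a,a+\zeta_1+1]$. Each point of this interval lies within distance $\tau+1$ of $[a+\tau,a+\tau+\zeta_1]$. By \eqref{e:u1} and \eqref{e:u2}, the last integrand is at most $C\kappa(\zeta_1)\rho_0e^{-\Lambda\tau}$. Thus
\[
-\mathcal D(x,z)\leq C\chi g(\zeta)\kappa(\zeta_1)\,\tau_1^2\,e^{\mu\xi(x)}\rho_0 .
\]
The segment from $x$ to $z$ contains a subsegment on which $\xi$ passes from $\xi(x)$ to $\xi(x)-\tau_1$ and stays between these values. There $W\geq e^{-\mu}e^{\mu\xi(x)}\rho_0$. By the Cauchy--Schwarz inequality,
\[
-\mathcal D(x,z)\leq C\chi g(\zeta)\kappa(\zeta_1)|\zeta|^2\int_0^1\big(W|\nabla\xi|^2\big)(x+\vartheta\zeta)\,d\vartheta .
\]
We integrate over $x$ and $\zeta$, and use \eqref{e:u3} and \eqref{e:local}:
\[
\int e^{\mu x_1}\mathcal E\geq\Big(\frac\mu2-C\chi\min\{\sigma,1/\sigma\}^{1/4}\Big)\int W|\nabla\xi|^2 .
\]
The right side is nonnegative if $\eps_0$ is small.
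\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:AHS}}
\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) was proved in Section \ref{s:stab}, and (b) is Proposition \ref{p:lower}. The three cases of (c) follow from Propositions \ref{p:upper}, \ref{p:explicit}, and \ref{p:radial}; in case (ii) we have $c_*=\bar c=2$ by \eqref{e:cbound}. Taking any front as the initial datum in (b) shows that $c_*$ is minimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:AHS}]
The fronts of \cite{AHS} are positive, and they have either the linear speed or the strong decay rate. By \cite[Section 2.1]{AHS}, they solve a reduced equation $d_1u''+cu'+f(u,u';\delta,d_1)=0$ with $f$ of class $C^2$. The function $f(u,0;\delta,d_1)$ vanishes at $u=0$ and $u=1$, and it equals $d_1u(1-u)/(d_1+u)$ at $\delta=0$. For small $\delta$ it therefore has the sign of $u(1-u)$. So the profile has no local maximum above $1$ and no local minimum in $(0,1)$, and it is monotone. After undoing the scaling of $x$ by $\sqrt\chi$, it is a critical front. Now apply Theorem \ref{t:main}(b) and (c)(i).
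\end{proof}

\appendix

\section{Construction of fronts and adjoint solutions}\label{a:fronts}

We use the classical theorem on asymptotic integration \cite[Chapter 3]{CL}. If the coefficients of a linear ODE converge exponentially, then each nonzero solution has the same leading asymptotics as a nonzero solution of the limiting equation. We also need the following elementary fact.

\begin{lemma}\label{l:ric}
Let $a_0,a_1$ be bounded on $\R$, and let $f>0$ satisfy $f''+a_1f'+a_0f\leq0$ on $I=(-R,R)$, where $2\leq R\leq\infty$. Put $Y=f'/f$.
\begin{itemize}
\item[(i)] At distance at least $1$ from $\partial I$, $|Y|$ is bounded in terms of $\sup(|a_0|+|a_1|)$.
\item[(ii)] Suppose that $a_0,a_1$ converge at $+\infty$, and let $r_\pm$ be the roots of $r^2+a_1(\infty)r+a_0(\infty)$. If the roots are real, $r_-\leq r_+$, then $Y\leq r_++\eps$ on $[x_\eps,R)$, with $x_\eps$ independent of $f$ and $R$. If $R=\infty$, then the roots are real and $\liminf_{x\to\infty}Y\geq r_-$.
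\end{itemize}
\end{lemma}
\begin{proof}
We have $Y'\leq-(Y^2+a_1Y+a_0)$. A large value of $|Y|$ forces blow-up within unit distance, forward or backward, which gives (i). For large $x$ we have $Y'\leq-\gamma_\eps(1+Y^2)$, with $\gamma_\eps>0$, whenever $Y\notin(r_--\eps,r_++\eps)$. If the roots are not real, this holds for all $Y$. This gives (ii).
\end{proof}

\paragraph{Proof of Lemma \ref{l:front}.}
Let $U$ be any front. By \eqref{e:p} and the strong maximum principle, $p>0$. Integrating \eqref{e:S} gives $S=cU-\int_x^\infty U(1-U)$, so $S<cU$ and $c>0$. Apply Lemma \ref{l:ric} to
\[
U''+\tc U'+\big(1-U+\tfrac\chi\sigma(V-U)\big)U=0 .
\]
We find that $c\geq2$ and that $U$ decays exponentially, and then so do $V$ and $V'$. Asymptotic integration now gives the decay rate. For a pushed front, the rate $\eta_-<c/2$ is excluded by definition.\qed

\paragraph{Proof of Lemma \ref{l:exist}.}
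We use bounded intervals, as in \cite{H,GHT}. Let $\gamma^2=1+\chi/\sigma$ and $s_*=1/(2\gamma^2)$. Let $\mathcal C$ be the set of continuous nonincreasing functions equal to $1$ for $x\leq-R$ and to $0$ for $x\geq R$. Given $(c,\tilde U)\in[0,c_0]\times\mathcal C$, put $V=G*\tilde U$ and solve
\[
U''+(c+\chi V')U'+U\big(1+\tfrac\chi\sigma V-\gamma^2U\big)=0,\qquad U(-R)=1,\quad U(R)=0 .
\]
This logistic problem has a unique solution with values in $[0,1]$. That solution is nonincreasing. Otherwise there would be an interior local minimum $y_1$ and a higher local maximum $y_2>y_1$. The equation would give
\[
1+\tfrac\chi\sigma V(y_1)\leq\gamma^2U(y_1)<\gamma^2U(y_2)\leq1+\tfrac\chi\sigma V(y_2),
\]
although $V$ is nonincreasing.

Note that $-1/(2\ell)\leq V'\leq0$, and let $R$ be large. For $c=c_0$, the function $e^{-\gamma(x+R)}$ is a supersolution, so $U(0)<s_*$. For $c=0$ we have $U(0)>s_*$, since otherwise the positive function $U$ would satisfy $U''+U/2\leq0$ on $(0,R)$. Let $\Pi$ be the projection onto $[0,c_0]$. By Schauder's theorem, the map
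\[
(c,\tilde U)\mapsto\big(\Pi(c+U(0)-s_*),U\big)
\]
has a fixed point $(c_R,U_R)$. The two inequalities force $U_R(0)=s_*$.

Along a sequence $R\to\infty$ we obtain a monotone solution of the equation in \eqref{e:tw} with $U(0)=s_*$. Its limits are zeros of $u(1-u)$, so it is a front, and $c\geq2$ as shown above. Suppose that $c>2$. Since $V_R$ is monotone and $\ell|V_R'|\leq V_R$, both $V_R$ and $V_R'$ are as small as we like on a half-line $[y_0,\infty)$, uniformly in large $R$. There $e^{-cx/2}$ is a positive supersolution of the linear equation satisfied by $U_R$. Hence $U_R\leq e^{-c(x-y_0)/2}$ on $[y_0,R]$, and $U$ is pushed.\qed

\paragraph{Proof of Proposition \ref{p:adj}.}
\emph{Reformulation.} With $\psi=\varphi'$ and $n=U\psi$, the derivative of \eqref{e:adj} is
\begin{equation}\label{e:psi}
\psi''-\tc\psi'+\big(1-2U-\tfrac\chi\sigma V\big)\psi+\tfrac\chi\sigma G*n+2p\varphi=0 .
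\end{equation}
Suppose that $\varphi=\int_{-\infty}^x\psi$. Multiplying by $U$ and using \eqref{e:tw}, we can write \eqref{e:psi} as the equation for the invariant density of a diffusion with jumps,
\begin{equation}\label{e:n}
(n'-\alpha n)'+\int\big[n(z)j(z,x)-n(x)j(x,z)\big]dz=0,
\end{equation}
where
\[
\alpha=\tc+\frac{2U'}U,\qquad j(x,z)=\frac{\chi}{2\ell\sigma}e^{-|x-z|/\ell}U(z)+\mathbf 1_{\{z>x\}}\frac{2U(z)p(z)}{U(x)}>0 .
\]

\emph{Existence.} Pose \eqref{e:n} on $(-R,R)$, with the integral restricted to this interval and with $n'=\alpha n$ at $\pm R$. The Krein--Rutman theorem gives a positive eigenfunction $n_R$, and integration shows that its eigenvalue is zero. Extend $n_R$ by zero. Put $\psi_R=n_R/U$ and $\varphi_R=\int_{-R}^x\psi_R$, and normalize $\psi_R(0)=1$.

The restriction lowers the rate $\int j(x,z)dz$, so these functions satisfy \eqref{e:psi} with ``$\leq$''. By Lemma \ref{l:ric}, $\psi_R'/\psi_R$ is locally bounded, uniformly in $R$. By Lemmas \ref{l:ric} and \ref{l:front}, $n_R\leq C_\eps e^{\eps x}$ on $[0,R]$ for every $\eps>0$. Integrating the inequality over $(0,1)$ bounds $\varphi_R(0)$.

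These bounds control the tails of $G*n_R$. Along a subsequence, $\varphi_R$ therefore converges to a solution of \eqref{e:psi} with $\varphi>0$ and $\psi=\varphi'>0$. Write
\[
f_\pm(x)=\frac1{2\ell}\int_0^\infty e^{-z/\ell}f(x\pm z)\,dz,\qquad\text{so that}\quad G*f=f_++f_-,\quad \ell(G*f)'=f_+-f_- .
\]
Integrating the restricted equation over $(-R,x)$ and passing to the limit gives
\begin{equation}\label{e:flux}
n'-\alpha n=\frac{2\chi}\ell(n_-U_+-n_+U_-)+U^2\varphi .
\end{equation}
Now $\psi$ is integrable at $-\infty$ and $|\psi'|\leq C\psi$, so $\psi$, $\psi'$, and $n_\pm$ vanish at $-\infty$. By \eqref{e:flux}, $\varphi(-\infty)=0$. Thus $L_0^*\varphi$, which is constant by \eqref{e:psi}, is zero. Eliminating $\psi'$ between \eqref{e:adj} and \eqref{e:flux} yields
\[
p\psi=U(1-U)\varphi-\frac\chi\ell\big[n_-(U-2U_+)+n_+(2U_--U)\big].
\]
Since $2U_+\leq U\leq2U_-$, this proves \eqref{e:first}.

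\emph{The leading edge.} By Lemma \ref{l:ric}, the limit points of $\psi'/\psi$ at $+\infty$ lie in $[\eta_-,\eta_+]$. Hence $\psi$ grows exponentially, $\varphi\asymp\psi$, and $\limsup n'/n\leq0$. It follows that $n_+\leq Cn$ and $n_-\leq C_\eps e^{\eps x}$ for $x\geq0$. Dividing \eqref{e:flux} by $n$, we get
\[
|n'/n-\alpha|\leq C(n_-/\psi+V+U),
\]
which decays exponentially. So $n\asymp e^{cx}U^2$ and $\varphi/p\asymp e^{cx}$.

\emph{The wake.} At $-\infty$, the linear system for $(p,G*p)$ has the characteristic polynomial
\[
d(\nu)=(\nu^2+c\nu-1)(1-\sigma\nu^2)+\chi\nu^2,
\]
and the system for $(\varphi,G*n)$ has $d(-\nu)$. Since $d(0)<0<d(\pm1/\ell)$, the roots of $d$ satisfy
\[
\nu_1<-1/\ell<\nu_2<0<\nu_3<1/\ell<\nu_4 .
\]
In particular $(U,V)$ converges exponentially, and asymptotic integration applies. Positivity of $p$ gives $G*p\geq C^{-1}e^{x/\ell}$ for $x\leq0$. This excludes the rate $\nu_4$, so $p\asymp e^{\nu_3x}$. Also $\varphi=\mathrm O(e^{|\nu_2|x})$. Finally, $d(-\nu_3)=-2c\nu_3(1-\sigma\nu_3^2)<0$ shows that $\nu_3<|\nu_2|$. Hence $\varphi/p$ is bounded for $x\leq0$.\qed

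\section{Estimates uniform in $\sigma$}\label{a:uniform}

We prove Lemma \ref{l:uniform}. Constants depend only on $N$ and on $\chi_0$, and we may assume $\chi_0\geq1$. By \eqref{e:cbound}, $c\leq C$ for all $\sigma$. Normalize $U(0)=\frac14$. If $p\asymp U(1-U)$ on $[y,\infty)$, then for $y\leq y'\leq y+\zeta_1$,
\begin{equation}\label{e:ratio}
\frac{U(y+\zeta_1)\rho(y)}{\rho(y')}\leq C\,\frac{U(y+\zeta_1)}{U(y')}\,\frac{\varphi(y)}{\varphi(y')}\leq C .
\end{equation}

\paragraph{Large $\sigma$.}
Let $\sigma\geq4\chi_0$. Lemma \ref{l:ric}(i), applied to \eqref{e:p} and \eqref{e:psi}, gives $|p'|\leq Cp$ and $|\psi'|\leq C\psi$. Integrating from $-\infty$, we get $p\leq C(1-U)$ and $\varphi'\leq C\varphi$. This proves \eqref{e:u1}. Since $p\leq cU$, we also have $p\leq CU(1-U)$.

From \eqref{e:tw}, and from \eqref{e:adj} together with $n_-\leq\varphi/(2\ell)$, we obtain
\[
U\big(1-U-\tfrac\chi\sigma\big)\leq p'+\tc p\leq Cp,\qquad \big(1-2U-\tfrac\chi{2\sigma}\big)\varphi\leq C\varphi' .
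\]
So $p\asymp U(1-U)$ on the half-line where $1-U\geq2\chi_0/\sigma$. Integrating this relation shows that the half-line is contained in $[-C\log\sigma,\infty)$. On $[0,\infty)$ we have $p/U\geq1/C$ and $\varphi'/\varphi\geq1/C$.

Suppose that $\zeta_1\geq r_0$, $\ell\geq r_0$, and $y\in I_\zeta$. By \eqref{e:kernel},
\[
C(1-U(y))\geq\frac{p(y)}{U(y)}>\frac{G(\zeta)}{2\sigma g(\zeta)}\geq\frac{r_0}{4C_N\sigma}.
\]
Fix $r_0$ so large that this forces $1-U(y)\geq2\chi_0/\sigma$. Then \eqref{e:ratio} applies. Its middle term decays exponentially in the length of $[y,y+\zeta_1]\cap[0,\infty)$, and this length is at least $\zeta_1-C\log\sigma$. For $\zeta_1\leq r_0$, the left side of \eqref{e:ratio} is bounded, by \eqref{e:u1}. Thus for $\sigma\geq\sigma_1:=\max\{4\chi_0,r_0^2\}$, estimate \eqref{e:u2} holds with
\[
\kappa(\zeta_1)=C\exp\big(-(\zeta_1-C\log\sigma)_+/C\big).
\]
By \eqref{e:kernel}, the integral in \eqref{e:u3} is at most $C(\log\sigma)^3/\ell\leq C\sigma^{-1/4}$.

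\paragraph{Bounded $\sigma$.}
Let $\sigma\leq\sigma_1$ and $f=\chi U\,G*p$, so that $S=p+f$. By \eqref{e:p},
\[
-\sigma p''-\sigma\tc p'+(\sigma+3\chi)p\geq f .
\]
Since $|f'|\leq(c+1/\ell)f$, we have $f\geq f(y)/C$ on $[y-\ell,y+\ell]$. On this interval, a small fixed multiple of $f(y)(1-(x-y)^2/\sigma)$ is a subsolution. Hence $f(y)\leq Cp(y)$, that is, $S\asymp p$.

By \eqref{e:S}, $(S^2)'\leq2S(1-U)\leq C\big((1-U)^2\big)'$, so $S\leq C(1-U)$. Together with $p\leq cU$, this gives $p\leq CU(1-U)$. In particular, $\log(U(1-U))$ is uniformly Lipschitz. Using \eqref{e:S} again, $S'\geq-cS+U(1-U)$, and so
\[
S(y)\geq\int_{y-1}^ye^{-c(y-x)}U(1-U)\,dx\geq C^{-1}U(y)(1-U(y)).
\]
Thus $p\asymp U(1-U)$ on all of $\R$. With \eqref{e:first}, this proves \eqref{e:u1}. By \eqref{e:ratio} we may take $\kappa$ constant. Then \eqref{e:kernel} bounds the integral in \eqref{e:u3} by $C\ell\leq C\min\{\sigma,1/\sigma\}^{1/4}$.\qed

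\end{document}
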